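\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\PG{\mathrm{PG}}
\def\K{\mathcal{K}}
\def\R{\mathcal{R}}
\def\C{\mathcal{C}}
\def\F{\mathbb{F}}

\title{A short proof of the isomorphism theorem\\ for linear representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cara, Rottey and Van de Voorde showed that, for $q>2$ and under two conditions on the point set $\K$, all isomorphisms from the {\em linear representation} $T_n^*(\K)$ to another linear representation come from collineations of $\PG(n+1,q)$. We give a short, self-contained proof. An argument with the transversals of two skew lines shows that an isomorphism preserves the parallelograms of $T_n^*(\K)$. This makes it additive, and a comparison of coordinates makes it semilinear. We also derive the corresponding result for {\em incidence graphs}.
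\end{abstract}

\section{Introduction}

For any class of geometries embedded in a projective space, one can ask how much of the embedding is determined by incidence alone.

\begin{itemize}
\item[(Q)] When does an isomorphism between two such geometries extend to a collineation of the surrounding space?
\end{itemize}

This paper concerns (Q) for the following class.

\begin{definition}
Fix a hyperplane $H_\infty=\PG(n,q)$ of $\PG(n+1,q)$, $n\geq 1$, and a set $\K$ of points of $H_\infty$. The {\em linear representation} $T_n^*(\K)$ has
\begin{itemize}
\item as points, the points outside $H_\infty$, called {\em affine} points;
\item as lines, the lines that meet $H_\infty$ in a single point, this point being in $\K$.
\end{itemize}
Incidence is inherited from $\PG(n+1,q)$.
\end{definition}

A {\em frame} of $H_\infty$ is a set of $n+2$ points, any $n+1$ of which span $H_\infty$. A {\em subgeometry} consists of the points that can be given coordinates in a fixed subfield of $\F_q$, relative to a fixed basis. The {\em closure} $\overline{\K}$ is defined when $\K$ contains a frame, and is then the smallest subgeometry containing $\K$. So $\overline{\K}=H_\infty$ says that $\K$ contains a frame and lies in no subgeometry over a proper subfield.

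We will give a new proof of the answer to (Q) found by Cara, Rottey and Van de Voorde \cite[Main Theorem]{CRV}. It appears below as Theorem \ref{main}.

\begin{rtheorem}
Let $\K,\K'\subseteq H_\infty=\PG(n,q)$, $q>2$, and assume that
\begin{itemize}
\item $\K$ has {\em Property $(*)$}: for no plane $\sigma$ of $H_\infty$ is $\K\cap\sigma$ the union of two distinct lines, with or without their common point;
\item $\overline{\K}=H_\infty$.
\end{itemize}
Then every isomorphism from $T_n^*(\K)$ to $T_n^*(\K')$ is induced by a collineation of $\PG(n+1,q)$ that takes $\K$ to $\K'$.
\end{rtheorem}

Nothing is assumed about $\K'$. In Section \ref{sec2}, we use Property $(*)$ to show that planes spanned by two intersecting lines of $T_n^*(\K)$ are mapped to planes. In Section \ref{sec3}, we deduce that an isomorphism fixing the origin is additive, and then that it is semilinear.

Before \cite{CRV}, the isomorphism problem had been studied for hyperovals \cite{BMS,GJS} and for Buekenhout-Metz unitals \cite{DW}. The proof in \cite{CRV}, which is the only one we know for general $n$, works with {\em rigid} subspaces of $H_\infty$. It shows that secant lines to $\K$ are rigid by a case analysis on hyperbolic quadrics. It then extends the isomorphism to the rigid points and proves that spans of rigid points are rigid, each by an induction on the dimension. Finally, it reaches all of $H_\infty$ through a recursive construction of the closure. De Winter, Rottey and Van de Voorde \cite{DRV} use the same lemmas when $\overline{\K}\neq H_\infty$.

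We keep one idea from that proof: a plane containing two parallel classes of the geometry corresponds, under an isomorphism, to a grid of lines, and a non-planar grid is ruled out by Property $(*)$ \cite[Lemma 3.2]{CRV}. Here the points of $\K$ at infinity of such a grid are found in one step, from the transversals of two of its lines, without using quadrics. Additivity then takes the place of the rigid subspaces, the two inductions and the recursive construction.

The arguments of Section \ref{sec3} have precedents. Over the reals, Artstein-Avidan and Slomka \cite{AS1,AS2} obtain additivity for injections that preserve lines and parallelism in a frame of directions, and the parallelogram identity \eqref{par} is familiar from work on order isomorphisms of cones \cite{NS,LGI}. For $n=1$, where disjoint lines are automatically parallel, Muzychuk, Ponomarenko and Yip \cite[Lemma 3.1]{MPY} prove the Main Theorem by way of additivity and a subfield argument related to \cite{HHP}. Our final step is that subfield argument, with $n+1$ coordinates instead of two. All steps are proved below, and none of the cited results is assumed.

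Question (Q) is also treated in \cite{CRV} for incidence graphs. Section \ref{sec4} recovers that version.

\section{A property of isomorphisms}\label{sec2}

We identify the affine points with the vectors of $V=\F_q^{n+1}$, and the points of $H_\infty$ with the one-dimensional subspaces of $V$. Lines, planes and solids are affine, unless they are said to lie at infinity. Two lines are {\em skew} if no plane contains both.

\begin{definition}
The {\em direction} of the line $x+P$, where $x\in V$ and $P\in H_\infty$, is $P$. A {\em $\K$-line} is a line with direction in $\K$.
\end{definition}

From now on, $\alpha$ is an isomorphism from $T_n^*(\K)$ to $T_n^*(\K')$. In other words, $\alpha$ is a permutation of $V$ that maps the $\K$-lines bijectively to the $\K'$-lines. The following lemma is the only place where $q>2$ and Property $(*)$ are needed.

\begin{lemma}\label{planes}
Let $q>2$ and let $\K$ have Property $(*)$. If $P,Q\in\K$ are distinct and $x\in V$, then $\alpha$ maps the plane $x+P+Q$ onto a plane.
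\end{lemma}

\begin{proof}
The intersecting lines $\alpha(x+P)$ and $\alpha(x+Q)$ span a plane $\pi$. Put $S=\alpha^{-1}(\pi)$. The preimages of the $q$ lines of $\pi$ parallel to $\alpha(x+P)$ will be called {\em rows}, and those of the $q$ lines of $\pi$ parallel to $\alpha(x+Q)$ {\em columns}. Rows and columns are $\K$-lines, each of the two families partitions $S$, and every row meets every column in exactly one point.

If two rows lie in a plane, then this plane contains every column, and hence equals $S$, since $|S|=q^2$. As $S$ contains $x+P$ and $x+Q$, we get $S=x+P+Q$, as required. The same holds if two columns lie in a plane. So suppose that the rows are pairwise skew, and that the columns are too. We will contradict Property $(*)$.

Take two rows $L_1=x_1+P_1$ and $L_2=x_2+P_2$. The solid they span contains every column, so it is the span of $S$. Let $\sigma$ be its plane at infinity, and let $\ell$ be the line $P_1P_2$ of $\sigma$. The vectors from a point of $L_1$ to a point of $L_2$ form the coset $(x_2-x_1)+P_1+P_2$, where $x_2-x_1\notin P_1+P_2$. Hence {\em the directions of the lines meeting both $L_1$ and $L_2$ are exactly the points of $\sigma\setminus\ell$.}

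Next, {\em the $\K$-lines meeting both $L_1$ and $L_2$ are exactly the columns.} Indeed, let $N$ be such a $\K$-line. Then $\alpha(N)$ is a line meeting two parallel lines of $\pi$, so it meets every line of $\pi$ parallel to them. Thus $N$ meets every row. Let $M$ be the column through the point $N\cap L_1$. If $N\neq M$, then each of the $q-1\geq 2$ rows other than $L_1$ meets $M$ and $N$ in two different points, and so lies in the plane $\langle M,N\rangle$. This is impossible, because the rows are skew.

Write $\C$ and $\R$ for the sets of directions of the columns and of the rows. The two statements in italics give the first equality below. Interchanging rows and columns gives the second, for some line $m$ of $\sigma$:
\[
(\K\cap\sigma)\setminus\ell=\C,\qquad (\K\cap\sigma)\setminus m=\R .
\]
The sets $\R$ and $\C$ are disjoint, since a row meets a column in exactly one point. Therefore $\R\subseteq\ell\setminus m$ and $\C\subseteq m\setminus\ell$. By skewness, $|\R|=|\C|=q$, so $\ell\neq m$ and both inclusions are equalities. It follows that $\K\cap\sigma$ is $\ell\cup m$, with or without the point $\ell\cap m$, contrary to Property $(*)$.
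\end{proof}

\section{Isomorphisms between linear representations}\label{sec3}

In this section, $q>2$ and $\K$ has Property $(*)$. Translations of $V$ are automorphisms of $T_n^*(\K')$, and they are induced by collineations fixing $H_\infty$ pointwise. So we may {\bf assume} that $\alpha(0)=0$. We first turn Lemma \ref{planes} into an algebraic statement.

\begin{lemma}\label{additive}
If $\K$ contains a frame, then $\alpha(x+y)=\alpha(x)+\alpha(y)$ for all $x,y\in V$.
\end{lemma}

\begin{proof}
Let $P,Q\in\K$ be distinct, and take non-zero vectors $u\in P$ and $v\in Q$. For $x\in V$, the points $x$, $x+u$, $x+u+v$, $x+v$ form a parallelogram in the plane $x+P+Q$, whose sides are $\K$-lines. The images of two opposite sides are disjoint, and they are coplanar by Lemma \ref{planes}, so they are parallel. The image is therefore again a parallelogram:
\begin{equation}\label{par}
\alpha(x+v+u)-\alpha(x+v)=\alpha(x+u)-\alpha(x).
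\end{equation}

Now fix $P$ and $u$. By \eqref{par}, the function $x\mapsto\alpha(x+u)-\alpha(x)$ is invariant under translation by any vector of any $Q\in\K\setminus\{P\}$. These subspaces $Q$ have sum $V$, since $\K$ contains a frame. So the function is constant, and its value at $0$ is $\alpha(u)$. Thus $\alpha(x+u)=\alpha(x)+\alpha(u)$ whenever $u$ lies in a member of $\K$. Every $y\in V$ is a sum of such vectors $u$, and the lemma follows.
\end{proof}

It remains to see how $\alpha$ acts on scalars, and this is where the closure enters.

\begin{theorem}\label{main}
Let $q>2$, and let $\K$ have Property $(*)$ and closure $H_\infty$. Then $\alpha$ is induced by a collineation of $\PG(n+1,q)$ that takes $\K$ to $\K'$.
\end{theorem}

\begin{proof}
As $\alpha(0)=0$, the map $\alpha$ sends the members of $\K$, viewed as lines through $0$, bijectively to those of $\K'$. Using a frame in $\K$, choose a basis $e_0,\ldots,e_n$ of $V$ such that $\K$ contains each $\langle e_i\rangle$ and also $\langle e\rangle$, where $e=e_0+\cdots+e_n$. Put $f_i=\alpha(e_i)$. Then $\alpha(te_i)=\theta_i(t)f_i$ for a permutation $\theta_i$ of $\F_q$ with $\theta_i(1)=1$. By Lemma \ref{additive}, each $\theta_i$ is additive and
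\begin{equation}\label{diag}
\alpha\Big(\sum_i x_ie_i\Big)=\sum_i\theta_i(x_i)f_i .
\end{equation}
Since $\alpha$ is onto, the $f_i$ form a basis. Since $\alpha(te)=\sum\theta_i(t)f_i$ is a multiple of $\alpha(e)=\sum f_i$, all the $\theta_i$ are equal to one map $\theta$.

The set
\[
E=\{c\in\F_q\mid\theta(tc)=\theta(t)\theta(c)\text{ for all }t\in\F_q\}
\]
contains $0$ and $1$ and is closed under addition. It is closed under multiplication as well, because $\theta(tcd)=\theta(t)\theta(c)\theta(d)=\theta(t)\theta(cd)$ for $c,d\in E$. Being finite, $E$ is a subfield of $\F_q$.

Let $\langle a\rangle$ be a point of $\K$, with $a=\sum a_ie_i$ scaled so that $a_j=1$ for some $j$. For $t\in\F_q$, the vector $\alpha(ta)$ is a multiple of $\alpha(a)$, and the coefficient of $f_j$ in \eqref{diag} shows that the factor is $\theta(t)$. Comparing the other coefficients, we get $\theta(ta_i)=\theta(t)\theta(a_i)$, that is, $a_i\in E$ for all $i$. So $\K$ lies in a subgeometry over $E$, and $\overline{\K}=H_\infty$ forces $E=\F_q$.

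Hence $\theta$ is a field automorphism, and $\alpha$ is semilinear by \eqref{diag}. The semilinear bijection $(c,x)\mapsto(\theta(c),\alpha(x))$ of $\F_q\oplus V$ defines a collineation of $\PG(n+1,q)$. It acts as $\alpha$ on the affine points $\langle(1,x)\rangle$, and it takes $\K$ to $\K'$.
\end{proof}

\begin{remark}
The recursive construction of the closure in \cite{CRV}, by spans and intersections, never leaves a subgeometry containing $\K$. So whenever that construction produces $H_\infty$, the hypothesis used above is satisfied.
\end{remark}

\section{Isomorphisms between incidence graphs}\label{sec4}

Let $\Gamma_{n,q}(\K)$ be the bipartite graph whose vertices are the points and lines of $T_n^*(\K)$, with incidence as adjacency. An isomorphism between two such graphs might exchange points and lines. The tangent argument of \cite[Lemma 2.1]{CRV}, which we include in brief form, excludes this and gives \cite[Theorem 3.5]{CRV}. A {\em tangent} is a line at infinity containing exactly one point of $\K$.

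\begin{corollary}
Let $q$ and $\K$ be as in Theorem \ref{main}. If $|\K|=q$, assume in addition that there is a tangent through each point of $H_\infty\setminus\K$. Then every isomorphism from $\Gamma_{n,q}(\K)$ to $\Gamma_{n,q}(\K')$ is induced by a collineation that takes $\K$ to $\K'$.
\end{corollary}

\begin{proof}
The graph $\Gamma_{n,q}(\K)$ is connected, as $\K$ spans $H_\infty$. So the isomorphism either maps points to points, in which case Theorem \ref{main} applies, or exchanges points and lines. In the second case, comparing degrees gives $|\K|=|\K'|=q$. Take distinct $P',Q'\in\K'$ and a non-zero $v\in Q'$. The $\K'$-lines $P'$ and $v+P'$ are disjoint, and every point of the first lies on a $\K'$-line meeting the second. Their preimages are thus two points $x,y$ such that $R=\langle y-x\rangle\notin\K$, while every $\K$-line through $x$ meets a $\K$-line through $y$.

Let $RP$ be a tangent, with $P\in\K$. Then $x+P$ meets $y+Q$ for some $Q\in\K$, so $R\subseteq P+Q$. Since $R\neq P$, this makes $Q$ a second point of $\K$ on the tangent $RP$, a contradiction.
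\end{proof}

\end{document}
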